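\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The first particle for even $\beta$]{Distribution of the first particle in discrete $\beta$-ensembles with even $\beta$}
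\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Boyarchenko found a recurrence for the distribution of the first particle in a discrete $\beta=2$ ensemble whose weight has a rational difference or $q$-logarithmic derivative. We extend their theorem to every even $\beta=2\te$. The distribution function is a coordinate of a solution of a linear recurrence whose size does not depend on the number $k$ of particles. The coefficients are supplied by the $\beta=2$ recurrence with $k\te$ particles. On a bounded lattice, boundedly many values of $k$ may have to be excluded. For the Charlier weight and several other classical weights the size is $\te$, and the coefficients are governed by discrete Painlev\'e equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{} We study the following problem. Let $\fX=\{\pi_n\}_{n=0}^N$, $N\le\infty$, be a segment of one of the two lattices
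\[
\begin{array}{llll}
\text{(additive)} & \pi_n=n, & \tau z=z+1, & q=1;\\
\text{(multiplicative)} & \pi_n=q^n, & \tau z=qz, & q>0,\ q\ne1.
\end{array}
\]
Thus $\tau\pi_n=\pi_{n+1}$ for all $n\in\bZ$. Let $w$ be a positive function on $\fX$ with finite moments, and let $k$ and $\te$ be positive integers. Choose a $k$-point subset of $\fX$ at random according to
\begin{equation}\label{e:ens}
\begin{gathered}
\operatorname{Prob}\{x_1,\dots,x_k\}=\frac1Z\prod_{i<j}V(x_i,x_j)\prod_{i=1}^kw(x_i),\\
V(x,y)=\prod_{n=0}^{\te-1}(x-\tau^ny)(\tau^nx-y).
\end{gathered}
\end{equation}
We want to compute the distribution function of the first particle,
\[
D_s=\operatorname{Prob}\{x_1,\dots,x_k\in\fZ_s\},\qquad \fZ_s=\{\pi_0,\dots,\pi_{s-1}\}.
\]

On the additive lattice, \eqref{e:ens} is the discrete $\beta$-ensemble of \cite{BGG} with $\beta=2\te$. On the multiplicative lattice the interaction is of Macdonald type with $t=q^\te$, cf.\ \cite{O}. We say that a particle $x$ \emph{covers} the sites $x,\tau x,\dots,\tau^{\te-1}x$. Then $V(x,y)=0$ if $x$ and $y$ \emph{overlap}, that is, cover a common site, and $V(x,y)>0$ otherwise.

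For $\te=1$ we have an orthogonal polynomial ensemble, and $D_s$ is a Fredholm determinant. Starting from this, Borodin and Boyarchenko \cite{BB} computed $D_s$ by a recurrence in $s$ whose size is independent of $k$. For $\te=2$ the determinant becomes a Pfaffian, and for $\te\ge3$ no representation of either kind is known. We show that a recurrence of bounded size exists nevertheless.

\subsection{}\label{ss:main} Our assumption on the weight is that of \cite{BB}: there are real polynomials $P,Q$, not vanishing at $\pi_n$ for $1\le n\le N$, such that
\begin{equation}\label{e:pearson}
\frac{w(\pi_{n-1})}{w(\pi_n)}=\frac{P(\pi_n)}{Q(\pi_n)}\quad(1\le n\le N),\qquad P(\pi_0)=0.
\end{equation}
Let $l=\max\{\deg P,\deg Q\}$, and let $P_l,Q_l$ be the coefficients of $z^l$.

We first define an auxiliary positive weight $\om$ on $\fX$. Put $B(z)=\prod_{i=0}^{\te-2}Q(\tau^{-i}z)$. Put $\nu(z)=1$ on the additive lattice and $\nu(z)=z^{\te-1}$ on the multiplicative one.
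\begin{itemize}
\item If $B$ is nonzero and of constant sign on $\fX$, let $C=\pm1$ be this sign, and let $\om=Cw/(\nu B)$.
\item Otherwise let $C(z)=B(z)$ and $\om=w/\nu$.
\end{itemize}
Write $c=\deg C$, so that $c\le l(\te-1)$. The weight $\om$ again satisfies a relation of the form \eqref{e:pearson}, with the same $l$.

Apply the construction of \cite{BB} to the $\beta=2$ ensemble with weight $\om$ and $k\te$ particles. It gives a $2\times2$ matrix function $m_s(z)$, a nilpotent matrix $A_s$, and a matrix polynomial $M_s(z)$ of degree at most $l$; these are recalled in \S\ref{s:Lax}. The pairs $(A_s,M_s)$ evolve by
\begin{equation}\label{e:BB}
\left(I+\frac{qA_s}{z-\pi_{s+1}}\right)M_s(z)=M_{s+1}(z)\left(I+\frac{A_{s+1}}{z-\pi_{s+1}}\right).
\end{equation}
The \emph{state $\Sigma_s$ of depth $b$} is the following list:
\begin{itemize}
\item $\pi_s$, $\om(\pi_s)$, $A_s$, and the coefficients of $M_s(z)$;
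\item the first $b$ coefficients of $m_s(z)\diag(z^{-k\te},z^{k\te})$ at $z=\infty$;
\item the first columns of $m_s(z)$ and $m_s'(z)$ at $z=\pi_s,\dots,\pi_{s+\te-1}$.
\end{itemize}

Next we define the unknowns. Put $g=l-1$ if the lattice is additive and $P_l=Q_l$, and $g=l$ in all other cases. Put $G=g(\te-1)+c$, and let $\cY$ be the set of partitions $G\ge\la_1\ge\dots\ge\la_g\ge0$. It has
\[
R=\binom{g\te+c}{g}
\]
elements. Let $e_r$ be the $r$th elementary symmetric polynomial in the $k\te$ covered sites, and let $e_\la=e_{\la_1}\cdots e_{\la_g}$. Define $v_s\in\bR^R$ by
\[
v_s(\la)=\bE\bigl[e_\la\cdot\mathbf 1\{x_1,\dots,x_k\in\fZ_s\}\bigr],\qquad\la\in\cY.
\]
In particular, $v_s(\varnothing)=D_s$.

\begin{thm}\label{t:main}
For all $\te$ and $l$ there is an integer $b$ with the following property. For every weight satisfying \eqref{e:pearson} there is a set $\cK$ of at most $b$ positive integers such that \textup{(a)} and \textup{(b)} hold for all $k\notin\cK$, and \textup{(c)} holds.
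\begin{enumerate}[\upshape(a)]
\item There is an $R\times R$ matrix $T$ of rational functions of the state of depth $b$, the same for all $s$, such that
\begin{equation}\label{e:main}
v_{s+\te}=T(\Sigma_s)\,v_s,\qquad k\te+b\le s\le N+1-\te .
\end{equation}
\item Given $P,Q,k,q,q^k$, the steps $\Sigma_s\mapsto T(\Sigma_s)$ and $\Sigma_s\mapsto\Sigma_{s+1}$ within this range take a number of arithmetic operations bounded in terms of $\te$ and $l$. No division by zero occurs.
\item The set $\cK$ is empty if $\te=1$, if $\deg P\ne\deg Q$, or if the lattice is additive and $P_l\ne Q_l$. In particular, it is empty whenever $\fX$ is unbounded.
\end{enumerate}
\end{thm}

The matrix $T$ is obtained from the explicit formula \eqref{e:T} by elimination, degree by degree. The boundedly many initial values are discussed in \S\ref{s:initial}. For $\te=1$ we have $\om=w$ and $R=1$. Then \eqref{e:main} expresses $D_{s+1}/D_s$ through the solution of \eqref{e:BB}, which is a form of the main result of \cite{BB}.

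As an illustration, take the Charlier weight $w(x)=a^x/x!$ on $\bZ_{\ge0}$. Here $\om$ is proportional to $w$, equation \eqref{e:BB} is the difference Painlev\'e IV equation, $R=\te$, and $\cK$ is empty. For $\beta=6$, therefore, three numbers suffice for any $k$: the averages of $1,e_1,e_2$ over the event $\{\max x_i<s\}$. The source of this closure is the following fact. Let $\Pi(z)=\prod(z-x_i)$ and $s>3k+2$. Then the average of
\begin{multline*}
a^2\,\Pi(z)\Pi(z+1)\Pi(z+2)-2az\,\Pi(z+1)\Pi(z-1)\Pi(z-3)\\
+z(z-1)\,\Pi(z-2)\Pi(z-3)\Pi(z-4)
\end{multline*}
over the same event is a linear combination of only three polynomials. They are the orthogonal polynomials of degrees $3k$, $3k+1$, $3k+2$ for the weight $(s-x)(s+1-x)a^x/x!$ on $\{0,\dots,s-1\}$.

\subsection{} The earlier results closest to Theorem \ref{t:main} are the following.
\begin{itemize}
\item For $\beta=2$, the theorem of \cite{BB} was recast in terms of isomonodromy $\tau$-functions in \cite{AB}. The $q$-Hahn and $q$-Racah ensembles were treated in \cite{Kn} and \cite{DK}, and Christoffel transforms of even weights in \cite{Se}. All these ensembles are determinantal.
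\item For $\beta=4$, the Pfaffian correlation kernel was expressed through orthogonal polynomials in \cite{BS}. Classical weights on both lattices were treated in \cite{FL}.
\item For arbitrary $\te$, Aomoto and Kato found linear $q$-difference systems for Jackson integrals of Selberg type; see \cite{I}. Their rank grows with $k$, and equals $k+1$ in the first nontrivial case.
\item In the continuous setting, Rumanov \cite{R1} found Lax pairs at the soft edge for all even $\beta$. For $\beta=6$ he reduced them to a linear system with Painlev\'e II coefficients \cite{R2}; see also \cite{GIKM}. Bershtein, Grigorev and Shchechkin \cite{BGS}, following \cite{ILT}, solved a modified Riemann--Hilbert problem by conformal blocks of the $(1,\te)$ Virasoro models.
\end{itemize}
The idea that integer $\te$ should lead back to a $2\times2$ linear problem belongs to the works in the last item, although our proofs do not use their results. To our knowledge, no recurrence of size independent of $k$ was known for the distribution of the first particle in \eqref{e:ens} with $\te\ge3$, even for the Charlier weight.

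We do not treat non-integer $\te$ or the quadratic lattices of \cite{DK}, \cite{Se}. We do not know whether $\cK$ can always be taken empty, and we do not claim that $R$ is minimal.

\subsection{} The proof rests on a residue computation for the reciprocal of the polynomial whose roots are the covered sites. The residues are values of one polynomial, up to terms that cancel in pairs, and this polynomial is almost orthogonal with respect to $\om$. We show this in \S\ref{s:OP}. In \S\ref{s:step} we use it to move the cutoff from $s$ to $s+\te$, at the price of raising the degree of the observable. In \S\ref{s:closing} we bring the degree back down, by combining orthogonality with the discrete loop equations. In \S\ref{s:Lax} we obtain all coefficients from the Lax pair of \cite{BB} and finish the proof. Initial conditions and classical weights are the subjects of \S\ref{s:initial} and \S\ref{s:appl}.

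\subsection{} We fix some notation. Let $\La=\bR[t_1,t_2,\dots]$ with $\deg t_n=n$. Its homogeneous components are $\La_n$, and $\La_{\le d}=\bigoplus_{n\le d}\La_n$. We evaluate $f\in\La$ at $\bx=(x_1,\dots,x_k)$ by setting $t_n=\sum_i x_i^n$. The result of the substitution $t_n\mapsto t_n\pm y^n$ in $f$ is denoted by $f[\pm y]$; it corresponds to adding or removing a variable $y$. Put
\[
\mu(\bx)=\prod_{i<j}V(x_i,x_j)\prod_iw(x_i),\qquad L^k_s(f)=\sum_{\bx\subset\fZ_s,\ |\bx|=k}\mu(\bx)f(\bx).
\]
Thus $v_s(\la)=L_s^k(e_\la)/Z$.

For fixed $k$, the sum $\sum_i(\tau^jx_i)^n$ is a linear combination of $t_0=k,t_1,\dots,t_n$. By means of
\[
\prod_{i=1}^k(z-\tau^jx_i)=z^k\exp\Bigl(-\sum_{n\ge1}\frac1{nz^n}\sum_i(\tau^jx_i)^n\Bigr),
\]
we regard products and ratios of such polynomials as Laurent series in $z^{-1}$ over $\La$. In particular, $e_r\in\La_{\le r}$. The coefficient of $z^{-1}$ in a series is denoted by $\langle\,\cdot\,\rangle$.

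\section{Discrete $\beta$-ensembles and orthogonal polynomials}\label{s:OP}

\subsection{} Put
\[
\phi(z,x)=\prod_{j=0}^{\te-1}(z-\tau^jx),\qquad F_k(z)=\prod_{i=1}^k\phi(z,x_i)=\sum_r(-1)^re_rz^{k\te-r}.
\]
For $0\le j<\te$, the derivative of $\phi(z,x)$ at its zero $u=\tau^jx$ is $\delta_j(u)$, where
\[
\delta_j(z)=\prod_{0\le i<\te,\ i\ne j}(z-\tau^{i-j}z)=\frac{\nu(z)}{\ka_j}.
\]
This defines nonzero constants $\ka_j$. On the additive lattice $\ka_j=\frac{(-1)^{\te-1-j}}{j!(\te-1-j)!}$.

From the factorization
\begin{equation}\label{e:V}
V(y,x)=q^{\binom\te2}(y-x)\prod_{|n|<\te}(y-\tau^nx)
\end{equation}
we see that the following ratios are polynomials:
\begin{equation}\label{e:U}
U_j(z,x):=\frac{V(\tau^{-j}z,x)}{\phi(z,x)}=q^{\binom\te2-2j\te}\prod_{n\in J_j}(z-\tau^nx),\qquad 0\le j<\te.
\end{equation}
Here $J_j=\{j-\te+1,\dots,-1\}\cup\{j\}\cup\{\te,\dots,\te+j-1\}$ has $\te$ elements. We also put
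\[
B_j(z)=\prod_{i=0}^{j-1}P(\tau^{-i}z)\prod_{i=j}^{\te-2}Q(\tau^{-i}z),
\]
so that $B_0=B$. Set $w(\pi_n)=0$ for $n<0$. Then $w(\pi_{n-1})Q(\pi_n)=w(\pi_n)P(\pi_n)$ for all $n\le N$. Iterating, we get $w(\tau^{-j}u)B(u)=w(u)B_j(u)$ for $u\in\fX$. For both definitions of $C$ and $\om$ this gives
\begin{equation}\label{e:om}
\frac{C(u)\,w(\tau^{-j}u)}{\delta_j(u)}=\om(u)\,\ka_jB_j(u),\qquad u\in\fX .
\end{equation}

\subsection{} Fix $s$ with $1\le s\le N+1$, and write $(r_1,r_2)=\sum_{u\in\fZ_s}r_1(u)r_2(u)\om(u)$. For $f\in\La$ and $k\ge0$ define the polynomials
\begin{equation}\label{e:Psi}
\Phi_j(z)=L^k_s\Bigl(f[+\tau^{-j}z]\prod_{i=1}^kU_j(z,x_i)\Bigr),\qquad \Psi^k_f(z)=\sum_{j=0}^{\te-1}\ka_jB_j(z)\Phi_j(z).
\end{equation}

\begin{thm}[Residue identity]\label{t:residue}
There are numbers $\rho_0,\dots,\rho_{\te-2}$ such that for every polynomial $r$
\begin{equation}\label{e:residue}
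L_s^{k+1}\bigl(f\,\langle Cr/F_{k+1}\rangle\bigr)=(r,\Psi_f^k)+\sum_{i=0}^{\te-2}\rho_i\,r(\pi_{s+i}).
\end{equation}
If $s\le N$, then
\begin{equation}\label{e:rho}
\rho_0=\om(\pi_s)\bigl(\Psi^k_f(\pi_s)-\ka_0B(\pi_s)\Phi_0(\pi_s)\bigr).
\end{equation}
\end{thm}

\begin{rem}
For $\te=1$ the sum in \eqref{e:residue} is empty, and \eqref{e:rho} gives $\rho_0=0$. With $f=1$ one then recovers Heine's theorem: the average characteristic polynomial is an orthogonal polynomial.
\end{rem}

\begin{proof}
Consider the sum
\begin{equation}\label{e:big}
\sum_{y\in\fZ_s}\ \sum_{j=0}^{\te-1}\ \sum_{\bx\subset\fZ_s,\,|\bx|=k}\frac{C(u)r(u)w(y)}{\delta_j(u)}\,\mu(\bx)f(\bx,y)\prod_{x\in\bx}U_j(u,x),\qquad u=\tau^jy .
\end{equation}
Group the terms according to $u\in\{\pi_0,\dots,\pi_{s+\te-2}\}$. By \eqref{e:om}, a point $u\in\fZ_s$ contributes $r(u)\om(u)\Psi_f^k(u)$. Each remaining point $\pi_{s+i}$ contributes $\rho_ir(\pi_{s+i})$ with $\rho_i$ independent of $r$. At $u=\pi_s$ only the term $j=0$ is missing, which gives \eqref{e:rho}. So \eqref{e:big} is the right side of \eqref{e:residue}.

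Now we evaluate \eqref{e:big} in another way. Only configurations with $\mu(\bx)\ne0$ matter. If $y$ overlaps no particle of $\bx$, then by \eqref{e:U} the term equals
\[
\mu(\bx\cup y)\,f(\bx,y)\operatorname*{Res}_{z=u}\frac{C(z)r(z)}{F_{k+1}(z)},
\]
where $F_{k+1}$ is built from $\bx\cup y$ and has simple zeros. These terms add up to the left side of \eqref{e:residue}. It remains to show that the other terms cancel.

Suppose that a term is nonzero and that $y$ overlaps $x\in\bx$. Then $U_j(u,x)\phi(u,x)=V(y,x)=0$ forces $\phi(u,x)=0$, that is, $u=\tau^{j'}x$ with $0\le j'<\te$. At most one particle of $\bx$ covers $u$, so $y$ overlaps no particle of $\bx'=\bx\setminus x$.

Consider all terms in which some $x\in\bx$ covers $u$ and $y$ overlaps no other particle. The exchange $(y,j)\leftrightarrow(x,j')$, with $u$ and $\bx'$ fixed, is an involution on this set. By l'H\^opital's rule, such a term is the product of
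\[
\frac{C(u)r(u)w(x)w(y)}{\delta_j(u)\delta_{j'}(u)}\,\mu(\bx')f(\bx',x,y)\prod_{x'\in\bx'}\frac{V(x,x')V(y,x')}{\phi(u,x')}
\]
and
\[
\frac{d}{dz}\Big|_{z=u}V(\tau^{-j}z,\tau^{-j'}u).
\]
The first factor is invariant under the exchange. The second changes sign: to see this, differentiate the identity $V(\tau^{-j}z,\tau^{-j'}z)\equiv0$ and use the symmetry of $V$. Hence these terms sum to zero.
\end{proof}

\subsection{} Let $E$ be a product of distinct factors $z-\pi_{s+i}$, $0\le i<\te$. We will mostly use
\[
E_0=\prod_{i=0}^{\te-2}(z-\pi_{s+i}),\qquad E_1=\prod_{i=1}^{\te-1}(z-\pi_{s+i}),\qquad E_2=\prod_{i=0}^{\te-1}(z-\pi_{s+i}).
\]
The weight $\om E$ has constant sign on $\fZ_s$. Let $p^E_n$, $0\le n<s$, be its monic orthogonal polynomials, and let $h^E_n=(Ep_n^E,p_n^E)$. Their zeros lie in the convex hull of $\fZ_s$, so
\begin{equation}\label{e:nonzero}
h_n^E\ne0,\qquad p_n^E(\pi_{s+i})\ne0\qquad(0\le n<s,\ i\ge0).
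\end{equation}
For $n\ge s$ put $p_n^E=z^{n-s}\prod_{u\in\fZ_s}(z-u)$ and $h_n^E=0$. Then $(Ep^E_n,p^E_{n'})=h_n^E\delta_{nn'}$ for all $n,n'\ge0$. For $n<0$ put $p_n^E=z^n$. Define $\gamma^E_{i,n}$ by $z^i=\sum_{n\le i}\gamma^E_{i,n}p^E_n$.

For fixed $k$ we put
\[
K=k\te+l(\te-1),\qquad H=l(\te-1)+c,
\]
and define linear operators $X_m$, $Y_m^E$ ($m\in\bZ$) on $\La$ by
\begin{gather}
\label{e:X}
\sum_m(X_mf)\,z^{K-m}=\sum_{j=0}^{\te-1}\ka_jB_j(z)\,f[+\tau^{-j}z]\prod_{i=1}^kU_j(z,x_i),\\
\label{e:Y}
Y^E_mf=X_mf+\sum_{m'<m}\gamma^E_{K-m',K-m}\,X_{m'}f .
\end{gather}
Both operators raise the degree by at most $m$. In particular they kill $f$ when $m<-\deg f$, so the sum in \eqref{e:Y} is finite. By construction,
\begin{equation}\label{e:expand}
\Psi_f^k=\sum_mL^k_s(Y^E_mf)\,p^E_{K-m}.
\end{equation}

\begin{cor}[Quasi-orthogonality]\label{c:quasi}
If $s\ge k\te$, then $L^k_s(Y_m^{E_0}f)=0$ for all $f\in\La$ and $m>H$.
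\end{cor}

\begin{proof}
Let $n=K-m$, so that $n<k\te-c$. If $n<0$, the claim holds because $\Psi_f^k$ is a polynomial. If $n\ge0$, take $r=E_0p_n^{E_0}$ in \eqref{e:residue}. The left side vanishes since $\deg Cr\le(k+1)\te-2$. The right side is $h_n^{E_0}L_s^k(Y_m^{E_0}f)$, and $h_n^{E_0}\ne0$.
\end{proof}

The example in subsection \ref{ss:main} is the case $\te=3$, $P=z$, $Q=a$, $f=1$.

\section{Recurrence relation for the moments}\label{s:step}

\subsection{} In this section $k\ge1$, $k\te\le s\le N+1-\te$, and $z_0=\pi_{s+\te-1}$. Since $Q(\pi_n)\ne0$ for $1\le n\le N$, we have $B(\pi_s)\ne0$ and $C(z_0)\ne0$.

We first show that multiplication by $F_k(z_0)$, a polynomial of degree $k\te$, can be replaced by an operator of bounded degree. If $k\te\le c$ there is nothing to do, and we put $\cF_sf=f\sum_{r\le k\te}(-1)^re_rz_0^{k\te-r}$. If $k\te>c$, we put $n_0=k\te-c-1$ and
\begin{equation}\label{e:F}
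\cF_sf=\frac{q^{k\binom\te2}}{\ka_0B(\pi_s)}\left(\sum_{m\le H}p^{E_0}_{K-m}(\pi_s)\,Y_m^{E_0}+\frac{h^{E_1}_{n_0}\,Y^{E_1}_{H+1}}{\om(\pi_s)E_1(\pi_s)p^{E_1}_{n_0}(\pi_s)}\right)f[-\pi_s].
\end{equation}
In both cases $\cF_s$ raises the degree by at most $H+1$.

\begin{prop}\label{p:F}
For all $f\in\La$ we have $L^k_s\bigl(F_k(z_0)f\bigr)=L^k_s(\cF_sf)$.
\end{prop}

\begin{proof}
We may assume $k\te>c$. Apply Theorem \ref{t:residue} to $\hat f=f[-\pi_s]$ and $r=E_1p^{E_1}_{n_0}$. The left side of \eqref{e:residue} vanishes because $\deg Cr=(k+1)\te-2$. Since $K-n_0=H+1$, we obtain
\[
0=h_{n_0}^{E_1}L_s^k(Y^{E_1}_{H+1}\hat f)+r(\pi_s)\om(\pi_s)\bigl(\Psi^k_{\hat f}(\pi_s)-\ka_0B(\pi_s)\Phi_0(\pi_s)\bigr).
\]
We have $\hat f[+\pi_s]=f$ and $U_0(z,x)=q^{-\binom\te2}\phi(\tau^{\te-1}z,x)$. Therefore
\[
\Phi_0(\pi_s)=q^{-k\binom\te2}L_s^k\bigl(F_k(z_0)f\bigr).
\]
It remains to expand $\Psi^k_{\hat f}(\pi_s)$ by \eqref{e:expand} with $E=E_0$. The terms with $m>H$ vanish by Corollary \ref{c:quasi}.
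\end{proof}

\subsection{} We can now move the cutoff.

\begin{thm}[Shift of the cutoff]\label{t:step}
Let $f\in\La_{\le n}$ and $s\ge K+n$. Then $L^k_{s+\te}(f)=L_s^k(\cT_sf)$, where
\begin{equation}\label{e:T}
\cT_sf=f-\frac{\om(z_0)}{C(z_0)}\sum_{i=i_0}^{K+n-1}\frac{p_i^{E_2}(z_0)}{h_i^{E_2}}\,\cF_s\Bigl(f\,\bigl\langle CE_0\,p_i^{E_2}/F_k\bigr\rangle\Bigr)
\end{equation}
and $i_0=\max\{0,(k-1)\te-c\}$. Moreover, $\deg\cT_sf\le2n+2H+\te$.
\end{thm}

\begin{proof}
At most one particle can lie in $\{\pi_s,\dots,\pi_{s+\te-1}\}$. Hence
\begin{equation}\label{e:one}
L^k_{s+\te}(f)-L^k_s(f)=\sum_{j=0}^{\te-1}w(\tau^{-j}z_0)\,I_j,
\end{equation}
where $I_j=L_s^{k-1}\bigl(f[+\tau^{-j}z_0]\prod_{i=1}^{k-1}V(\tau^{-j}z_0,x_i)\bigr)$.

Form the polynomials \eqref{e:Psi} with $k-1$ in place of $k$, and with the symmetric polynomial $\tilde f=F_k(z_0)f$ in $k$ variables in place of $f$. Then
\[
\Phi_j(z)=\phi(z_0,\tau^{-j}z)\,L_s^{k-1}\Bigl(f[+\tau^{-j}z]\prod_{i=1}^{k-1}\phi(z_0,x_i)U_j(z,x_i)\Bigr).
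\]
At $z=z_0$ the first factor vanishes and has derivative $-\delta_j(z_0)$, while the second factor equals $I_j$. Thus $\Theta(z)=\Psi^{k-1}_{\tilde f}(z)/(z-z_0)$ is a polynomial of degree less than $K+n$, and
\[
\Theta(z_0)=-\sum_j\ka_jB_j(z_0)\delta_j(z_0)I_j .
\]
By \eqref{e:om}, the right side of \eqref{e:one} equals $-\om(z_0)\Theta(z_0)/C(z_0)$.

Since $s\ge K+n$, we can write $\Theta=\sum_{0\le i<K+n}(E_2p_i^{E_2},\Theta)\,p_i^{E_2}/h_i^{E_2}$. As $E_2=(z-z_0)E_0$, Theorem \ref{t:residue} gives
\[
(E_2p_i^{E_2},\Theta)=(E_0p_i^{E_2},\Psi^{k-1}_{\tilde f})=L^k_s\Bigl(F_k(z_0)f\,\bigl\langle CE_0p_i^{E_2}/F_k\bigr\rangle\Bigr).
\]
The bracket $\langle\,\cdot\,\rangle$ has degree at most $i+c-(k-1)\te$. It therefore vanishes for $i<i_0$, and has degree at most $n+H+\te-1$ for $i<K+n$. Proposition \ref{p:F} now yields both \eqref{e:T} and the degree bound.
\end{proof}

\begin{rem}
For $\te=1$ and $f=1$ only $i=k-1$ contributes. By the Christoffel--Darboux formula the theorem becomes the familiar identity
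\[
D_{s+1}/D_s=1+w(\pi_s)\sum_{i<k}p_i(\pi_s)^2/h_i,
\]
where $p_i$ and $h_i$ correspond to $E=1$.
\end{rem}

\section{Closing the recurrence}\label{s:closing}

\subsection{} Theorem \ref{t:step} roughly doubles the degree. To lower it again we need a second family of relations, a version of the discrete loop (Nekrasov) equations of \cite{BGG}. We include a proof because of the cutoff and the multiplicative case. Put
\[
\chi_r^\pm=\sum_{i=1}^kx_i^r\prod_{j\ne i}\frac{x_i-\tau^{\pm\te}x_j}{x_i-x_j},\qquad r\ge0.
\]
Expansion in partial fractions gives
\begin{equation}\label{e:chi}
\prod_{j=1}^k\frac{z-\tau^{\pm\te}x_j}{z-x_j}=
\begin{cases}
1\mp\te\sum_{r\ge0}\chi^\pm_rz^{-r-1}&\text{(additive)},\\
1+(1-q^{\pm\te})\sum_{r\ge1}\chi_r^\pm z^{-r}&\text{(multiplicative)},
\end{cases}
\end{equation}
and $\chi_0^\pm=(1-q^{\pm k\te})/(1-q^{\pm\te})$ in the second case. These formulas define $\chi_r^\pm$ as elements of $\La_{\le r}$.

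For $m>l$ let $\psi_m(y)=(y-\pi_s)y^{m-l-1}$. Let $\chi^\pm:\La[y]\to\La$ be the $\La$-linear maps $y^r\mapsto\chi_r^\pm$, and put
\begin{equation}\label{e:S}
S_mf=\chi^+\bigl(\psi_m(y)P(y)f[-y]\bigr)-q^{2\te(k-1)}\chi^-\bigl(\psi_m(\tau y)Q(\tau y)f[-y]\bigr).
\end{equation}

\begin{lem}[Loop equations]\label{l:loop}
We have $L_s^k(S_mf)=0$ for all $f\in\La$ and $m>l$.
\end{lem}

\begin{proof}
If a function $\varphi$ vanishes at $\pi_s$, then \eqref{e:pearson} gives
\[
\sum_{y\in\fZ_s}w(y)\bigl(P(y)\varphi(y)-Q(\tau y)\varphi(\tau y)\bigr)=0 .
\]
Let $W(y,x)=q^{\binom\te2}\prod_{n=1-\te}^{\te}(y-\tau^nx)$. By \eqref{e:V},
\[
W(y,x)=V(y,x)\frac{y-\tau^\te x}{y-x},\qquad W(\tau y,x)=q^{2\te}V(y,x)\frac{y-\tau^{-\te}x}{y-x},
\]
and both polynomials vanish at $y=x$. For a $(k-1)$-point set $\bx\subset\fZ_s$ take $\varphi(y)=\psi_m(y)\prod_{x\in\bx}W(y,x)$. Multiply the first identity by $\mu(\bx)f(\bx)$, sum over $\bx$, and collect the terms with the same set $\bx\cup y$. The result is $L_s^k(S_mf)=0$.
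\end{proof}

\subsection{} The next lemma describes a model for the leading terms of our two families of relations. Fix $u>0$. Define $\ve_r,\xi_r\in\La_r$ by
\begin{gather*}
\cE_u(y)=\sum_{r\ge0}\ve_ry^r=\exp\Bigl(-\sum_{n\ge1}\frac{1+u^n+\dots+u^{(\te-1)n}}n\,t_ny^n\Bigr),\\
1+(1-u^\te)\sum_{r\ge1}\xi_ry^r=\exp\Bigl(\sum_{n\ge1}\frac{1-u^{\te n}}n\,t_ny^n\Bigr)\qquad(u\ne1),
\end{gather*}
and by $\xi_r=t_r$ if $u=1$. For homogeneous $f$ write $f[\pm y]=\sum_{i\ge0}f_i^\pm y^i$. Then $f_0^\pm=f$ and $f_i^\pm\in\La_{\deg f-i}$. Put
\[
X^0_mf=\sum_i\ve_{m+i}f_i^+,\qquad S_m^0f=\sum_i\xi_{m+i}f_i^- .
\]
Thus $X_m^0f$ is the coefficient of $z^{-m}$ in $\cE_u(1/z)f[+z]$.

\begin{lem}\label{l:span}
The space $\La$ is spanned by the elements $X_m^0f$ with $m>G$, the elements $S^0_mf$ with $m>g$, and the products $\ve_\la=\ve_{\la_1}\cdots\ve_{\la_g}$ with $\la\in\cY$.
\end{lem}

\begin{proof}
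By induction on $\deg f$, the first family spans the ideal generated by the $\ve_m$, $m>G$. Likewise, the second spans the ideal $\mathcal I$ generated by the $\xi_m$, $m>g$. So it suffices to show that $\La/\mathcal I$ is spanned by all products of $g$ factors $\ve_r$, $r\ge0$. These are the coefficients of
\[
\Omega=\cE_u(y_1)\cdots\cE_u(y_g).
\]

Let $u=1$. Then $\La/\mathcal I=\bR[t_1,\dots,t_g]$, and $\Omega=\exp\bigl(-\te\sum_{n\le g}t_n\sum_jy_j^n/n\bigr)$ in this ring. The first $g$ power sums of $y_1,\dots,y_g$ are algebraically independent, so the coefficients of $\Omega$ span.

Let $u\ne1$. The $\xi_r$ freely generate $\La$. We may therefore identify $\La/\mathcal I$ with the ring of symmetric polynomials in $\zeta_1,\dots,\zeta_g$ by setting
\[
1+(1-u^\te)\sum_{r\le g}\xi_ry^r=\prod_{i=1}^g(1-\zeta_iy).
\]
Then $(1-u^{\te n})t_n=-\sum_i\zeta_i^n$, and
\[
\Omega=\exp\Bigl(\sum_{n\ge1}\frac{\sum_{i,j}\zeta_i^ny_j^n}{n(1-u^n)}\Bigr)=\sum_{\ell(\la)\le g}\frac{\mathsf P_\la(\zeta;u,0)\,\mathsf P_\la(y;u,0)}{\prod_{i\ge1}(u;u)_{\la_i-\la_{i+1}}},
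\]
where $(u;u)_r=(1-u)\cdots(1-u^r)$. The last equality is the Cauchy identity for Macdonald polynomials at $t=0$ \cite[VI, (4.13) and (6.19)]{Mac}. Coefficientwise it is an identity of rational functions of $u$ with poles only at roots of unity, so it holds for $u>1$ as well. The $\mathsf P_\la$ with $\ell(\la)\le g$ form a basis of the symmetric polynomials in $g$ variables. Hence the coefficients of $\Omega$ span $\La/\mathcal I$.
\end{proof}

\subsection{} We now compare the actual relations with the model.

\begin{thm}[Reduction of moments]\label{t:reduction}
Let $d\ge0$. There is a set $\cK_d$ of at most $\te\dim\La_{\le d}$ positive integers such that for $k\notin\cK_d$, $k\te\le s\le N+1$, and $f\in\La_{\le d}$,
\begin{equation}\label{e:red}
L_s^k(f)=\sum_{\la\in\cY}r_\la(f)\,L^k_s(e_\la).
\end{equation}
Here $r_\la(f)$ is linear in $f$. It is a polynomial, with coefficients independent of $s$, in $\pi_s$ and in the numbers $\gamma_{i,n}^{E_0}$ with $|i-K|,|n-K|\le d+\te$. The set $\cK_d$ is empty if $\te=1$, if $\deg P\ne\deg Q$, or if the lattice is additive and $P_l\ne Q_l$.
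\end{thm}

\begin{proof}
By a \emph{relation} we mean an element $Y_m^{E_0}f$ with $m>H$, or $S_mf$ with $m>l$, where $f$ is homogeneous. All relations are killed by $L_s^k$, by Corollary \ref{c:quasi} and Lemma \ref{l:loop}.

Below we assign to each relation an \emph{order}, which bounds its degree. Its \emph{symbol} is its homogeneous component in that degree, and will be independent of $s$. The order of $Y_m^{E_0}f$ will increase with $m$ and bound the degree of $X_mf$. By \eqref{e:Y}, the symbol can therefore be computed from $X_mf$. The symbol of $e_\la$ is its component of degree $|\la|$. It is a nonzero multiple of $\ve_\la$, both for $u=q$ and for $u=q^{-1}$.

Suppose that for each $n\le d$ some of the symbols of relations and of the $e_\la$, $\la\in\cY$, form a basis of $\La_n$. Expand the top component of $f$ in this basis, subtract the corresponding combination of relations and of the $e_\la$, and repeat. This proves \eqref{e:red} with coefficients of the stated form. It remains to find such bases.

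\smallskip\noindent\emph{Case 1: the lattice is additive and $P_l\ne Q_l$.}
Take $u=1$, and give $Y_m^{E_0}f$ and $S_mf$ the order $m+\deg f$. The coefficient of $z^{l(\te-1)}$ in $\sum_j\ka_jB_j$ is $(P_l-Q_l)^{\te-1}/(\te-1)!$. The top component of $\chi_r^\pm$ is $t_r$. Hence the symbols are
\[
\frac{(P_l-Q_l)^{\te-1}}{(\te-1)!}\,X_m^0f\qquad\text{and}\qquad(P_l-Q_l)\,S_m^0f .
\]
As $g=l$ and $G=H$, Lemma \ref{l:span} provides the bases for every $k$.

\smallskip\noindent\emph{Case 2: the lattice is multiplicative.}
We use the same orders. Put $\alpha=P_l$ and $\alpha'=q^{2k\te}Q_l$. The coefficient of $z^{l(\te-1)}$ in $B_j$ is $q^{-l\binom{\te-1}2}P_l^jQ_l^{\te-1-j}$. By \eqref{e:U} and \eqref{e:X}, the symbol of $Y_m^{E_0}f$ is a power of $q$ times the coefficient of $z^{-m}$ in
\[
\sum_{j=0}^{\te-1}\ka_j\,\alpha^j(\alpha')^{\te-1-j}f[+q^{-j}z]\prod_{i}\prod_{n\in J_j}(1-q^nx_i/z).
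\]
The symbol of $S_mf$ is
\[
\alpha\sum_i\chi^+_{m+i}f_i^--q^{m-2\te}\alpha'\sum_i\chi^-_{m+i}f^-_i .
\]
Both expressions are homogeneous forms in $(\alpha,\alpha')$ whose coefficients do not depend on $k$.

Recall that $J_{\te-1}=\{\te-1,\dots,2\te-2\}$ and $J_0=\{1-\te,\dots,0\}$. At $(\alpha,\alpha')=(1,0)$ the symbols are thus nonzero multiples of $X_m^0f$ and $S_m^0f$ with $u=q$. At $(0,1)$ the same holds with $u=q^{-1}$. If $\deg P\ne\deg Q$, then $(\alpha,\alpha')$ is proportional to one of these points, and Lemma \ref{l:span} applies for every $k$.

Otherwise $P_lQ_l\ne0$. Choose a basis of $\La_n$ from the spanning set of Lemma \ref{l:span} with $u=q$. The determinant of the corresponding symbols is a form in $(\alpha,\alpha')$ of degree at most $\te\dim\La_n$, and it is nonzero at $(1,0)$. Different $k$ give different ratios $\alpha'/\alpha$. So the determinant vanishes for at most $\te\dim\La_n$ values of $k$.

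\smallskip\noindent\emph{Case 3: the lattice is additive and $P_l=Q_l$.}
Rescaling $P$ and $Q$ only rescales the relations, so we assume $P_l=Q_l=1$. Take $u=1$. Now $g=l-1$ and $G=H-\te+1$. The relations are $Y^{E_0}_{m+\te-1}f$ with $m>G$ and $S_{m+1}f$ with $m>g$. We show that both have degree at most $m+\deg f$, and take this as the order.

For $r\ge1$, formula \eqref{e:chi} gives
\[
\chi^+_{r+1}-\chi^-_{r+1}\equiv-\te\Bigl((2k-r-1)t_r+\sum_{0<i<r}t_it_{r-i}\Bigr)\pmod{\La_{\le r-1}}.
\]
The polynomials $\psi_{m+1}(y)P(y)$ and $\psi_{m+1}(y+1)Q(y+1)$ are monic of degree $m+1$. The difference of their coefficients of $y^m$ depends on neither $s$ nor $k$. Hence $S_{m+1}f$ has degree at most $m+\deg f$. Its symbol is $-2\te k\,S^0_mf$ plus a term independent of $s$ and $k$.

Next, write the right side of \eqref{e:X} as $z^K\sum_j\ka_j\Gamma(j)$, where
\[
\Gamma(j)=\frac{B(z)}{z^{l(\te-1)}}\prod_{i=0}^{j-1}\frac{P(z-i)}{Q(z-i)}\cdot\prod_{i=1}^k\frac{V(z-j,x_i)}{z^\te\phi(z,x_i)}\cdot f[+(z-j)].
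\]
Let $P(z)/Q(z)=1-\varkappa/z+O(z^{-2})$. Taking logarithms of the two products shows that each coefficient of the Laurent series $\Gamma(j)$ is a polynomial in $j$. Give $z$ and $j$ degree $1$, and $k$ degree $0$. Both logarithms then have degree at most $0$, and the degree $0$ part of the first is $\varkappa\log(1-j/z)$. So $\Gamma(j)$ has degree at most $\deg f$, and its component of that degree is
\begin{equation}\label{e:top}
(1-j/z)^{\varkappa+2\te k}\;\cE_1\bigl(1/(z-j)\bigr)^2\,\cE_1(1/z)^{-1}f[+(z-j)].
\end{equation}
The sum $\sum_j\ka_jj^r$ is $0$ for $r<\te-1$ and $1$ for $r=\te-1$. Therefore $\sum_j\ka_j\Gamma(j)$ has degree at most $\deg f-\te+1$, and its component of that degree is the coefficient of $j^{\te-1}$ in \eqref{e:top}. It follows that $X_{m+\te-1}f$ has degree at most $m+\deg f$ for all $m$. Its symbol is a polynomial in $k$ of the form
\[
\frac{(-2\te k)^{\te-1}}{(\te-1)!}\,X_m^0f+(\text{lower powers of }k).
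\]

Choose a basis of $\La_n$ from the spanning set of Lemma \ref{l:span}. The determinant of the corresponding symbols is a polynomial in $k$ of degree at most $\te\dim\La_n$. Its top coefficient is a nonzero multiple of the determinant of the chosen basis. So again at most $\te\dim\La_n$ values of $k$ are excluded.

\smallskip
Finally, let $\te=1$. Then $H=G=0$, and in all three cases the symbol of $Y_m^{E_0}f$ is $X_m^0f$ for every $k$. For $m>0$ these span the ideal $(\ve_1,\ve_2,\dots)=\bigoplus_{n>0}\La_n$. Hence no $k$ is excluded.
\end{proof}

\section{The Lax pair and the coefficients of the recurrence}\label{s:Lax}

\subsection{} Put $d_1=q^\te P$. Put $d_2(z)=Q(\tau^{1-\te}z)$ if $\om=Cw/(\nu B)$ with $C=\pm1$, and $d_2=Q$ in the other case. Then $d_1(\pi_0)=0$, and for $1\le n\le N$ we have
\begin{equation}\label{e:d}
\frac{\om(\pi_{n-1})}{\om(\pi_n)}=q^{-1}\,\frac{d_1(\pi_n)}{d_2(\pi_n)},\qquad d_1(\pi_n)d_2(\pi_n)\ne0 .
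\end{equation}
Write $p_n,h_n$ for $p_n^E,h_n^E$ with $E=1$, and let $\hat p_n(z)=\sum_{x\in\fZ_s}p_n(x)\om(x)/(z-x)$. For $s>k\te$ put
\[
m_s(z)=\begin{pmatrix}p_{k\te}(z)&\hat p_{k\te}(z)\\ p_{k\te-1}(z)/h_{k\te-1}&\hat p_{k\te-1}(z)/h_{k\te-1}\end{pmatrix}.
\]

We use the following result \cite[Theorems 2.4, 3.1, 5.2 and Remark 3.2]{BB}, which involves only finite subsets of $\fX$. We have $\det m_s=1$. For $k\te<s\le N$ there are a nilpotent matrix $A_s$ and a matrix polynomial $M_s$ of degree at most $l$ such that
\begin{gather}
\label{e:lax1} m_{s+1}(z)=\Bigl(I+\frac{A_s}{z-\pi_s}\Bigr)m_s(z),\\
\label{e:lax2} m_s(\tau^{-1}z)\diag\bigl(d_1(z),d_2(z)\bigr)=M_s(z)\,m_{s+1}(z).
\end{gather}
In particular $\det M_s=d_1d_2$. For $s<N$ these matrices satisfy \eqref{e:BB}.

We say that a quantity is \emph{computable} from $\Sigma_s$ if it is given by a sequence of arithmetic operations which is the same for all $s$, never divides by zero, and has length bounded in terms of $\te$, $l$ and the depth $b$.

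\begin{prop}\label{p:state}
If $k\te<s\le N-\te$, then $\Sigma_{s+1}$ is computable from $\Sigma_s$.
\end{prop}

\begin{proof}
Let $M=M_s(\pi_{s+1})$ and $M'=M_s'(\pi_{s+1})$. The matrices $M$ and $M_{s+1}(\pi_{s+1})$ are invertible by \eqref{e:d}. Also $A_s\ne0$, since $m_{s+1}$ has a pole at $\pi_s$ and $m_s$ does not.

Taking residues in \eqref{e:BB} shows that the nilpotent matrices $A_{s+1}$ and $M^{-1}A_sM$ have the same kernel. Hence $A_{s+1}=\varrho\,M^{-1}A_sM$ for a scalar $\varrho$. Moreover,
\[
M_{s+1}(z)=\Bigl(I+\frac{qA_s}{z-\pi_{s+1}}\Bigr)M_s(z)\Bigl(I-\frac{A_{s+1}}{z-\pi_{s+1}}\Bigr).
\]
The residue of the right side must vanish. Since $A_sJA_s=\Tr(A_sJ)A_s$ for every matrix $J$, this means that
\[
\varrho\,\bigl(1+q\Tr(A_sM'M^{-1})\bigr)=q.
\]
So the bracket is nonzero, and we have found $A_{s+1}$ and $M_{s+1}$. (This form of the step appears in \cite[\S3]{Se}.)

Equation \eqref{e:lax1} updates the first $b$ coefficients at infinity. The matrix $M_s$ is invertible at $\pi_{s+1},\dots,\pi_{s+\te}$. So the first column of \eqref{e:lax2} and its derivative give the first columns of $m_{s+1}$ and $m'_{s+1}$ at these points. Finally, $\om(\pi_{s+1})$ is given by \eqref{e:d}.
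\end{proof}

\subsection{} The state also determines the orthogonal polynomials of nearby degrees.

\begin{prop}\label{p:near}
For every $r$ there is $b=b(r,\te)$ such that the following are computable from the state of depth $b$ when $s\ge k\te+b$: the norm $h_n^E$, the $r$ highest coefficients of $p_n^E$, and the values $p_n^E(\pi_{s+i})$. Here $0\le i<\te$, $n\ge0$, $|n-k\te|\le r$, and $E\in\{E_0,E_1,E_2\}$.
\end{prop}

\begin{proof}
First let $E=1$. For $1\le n<s-1$, both $p_n$ and $\hat p_n=h_nz^{-n-1}+\cdots$ satisfy
\[
y_{n+1}=(z-a_n)y_n-a_n'y_{n-1},\qquad a_n'=h_n/h_{n-1}>0 .
\]
For $n=k\te$ the state gives $h_n$, $h_{n-1}$, and the leading terms of $p_n,p_{n-1},\hat p_n,\hat p_{n-1}$.

To go up, we find $a_n$ from the vanishing of the coefficient of $z^{-n-1}$ in $\hat p_{n+1}$. To go down, we find $a_{n-1}$ and $a'_{n-1}$ from the two highest coefficients of
\[
zp_{n-1}-p_n=a_{n-1}p_{n-1}+a'_{n-1}p_{n-2}.
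\]
Each step uses up two terms of the expansions, and divides only by norms and their ratios. The recurrence also transports the values and derivatives at the points $\pi_{s+i}$. For $b$ large enough we thus obtain the norms, the $r+1$ highest coefficients, the values and the derivatives for $|n-k\te|\le r+\te$.

Now add the factors of $E$ one at a time. If $E'=(z-y)E$ with $y=\pi_{s+i}$, Christoffel's formula \cite[\S2.5]{Sz} gives
\[
p_n^{E'}(z)=\frac{p^E_{n+1}(z)-\varrho_np_n^E(z)}{z-y},\qquad h_n^{E'}=-\varrho_nh_n^E,\qquad\varrho_n=\frac{p^E_{n+1}(y)}{p^E_n(y)} .
\]
The denominator of $\varrho_n$ is nonzero by \eqref{e:nonzero}. This yields the norm and the highest coefficients of $p_n^{E'}$, and its values at all $\te$ points. It also yields the derivatives at those points which are not roots of $E'$. The value at $y$ uses the old derivatives at $y$. These are available because no point is used twice.
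\end{proof}

\subsection{} We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n=gG$, so that $e_\la\in\La_{\le n}$ for $\la\in\cY$. Let $d=2n+2H+\te$ and $\cK=\cK_d$. The numbers $n$, $d$, $H$ and $K-k\te$ are bounded in terms of $\te$ and $l$. For $k\notin\cK$ and $K+n\le s\le N+1-\te$, Theorems \ref{t:step} and \ref{t:reduction} give
\[
L^k_{s+\te}(e_\la)=L_s^k(\cT_se_\la)=\sum_{\la'\in\cY}r_{\la'}(\cT_se_\la)\,L^k_s(e_{\la'}).
\]
Dividing by $Z$, we obtain \eqref{e:main} with $T_{\la\la'}=r_{\la'}(\cT_se_\la)$.

The whole computation takes place in a subspace of $\La$ of bounded dimension, and all sums in it have bounded length. Its input consists of $\pi_s$, $\om(\pi_s)$, $\om(z_0)$, the quantities of Proposition \ref{p:near} for a bounded $r$, and the numbers $\gamma^E_{i,i'}$ with $i,i'$ at bounded distance from $k\te$. The value $\om(z_0)$ is found from \eqref{e:d}. The $\gamma^E_{i,i'}$ are found by inverting the unitriangular matrix of highest coefficients of the $p^E_i$. All other denominators are nonzero, by \eqref{e:nonzero}, by the opening remark of \S\ref{s:step}, and because $k\notin\cK$. Taking $b$ large enough and using Propositions \ref{p:state} and \ref{p:near}, we get (a) and (b).

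The first assertion of (c) is part of Theorem \ref{t:reduction}. If $\fX$ is unbounded, then $N=\infty$ and $q\ge1$. Suppose that $q=1$ and $P_l=Q_l$, or that $q>1$ and $\deg P=\deg Q$. Then \eqref{e:pearson} shows that $w(\pi_n)$ is bounded below by a negative power of $\pi_n$ for large $n$. This contradicts the finiteness of the moments.
\end{proof}

\section{Initial conditions}\label{s:initial}

\subsection{} We have $D_s=0$ for $s\le(k-1)\te$. To start the recurrence \eqref{e:main} and to know all $D_s$, we therefore need $v_s$ for $(k-1)\te<s<(k+1)\te+b$. For such $s$,
\[
Z\,v_s(\la)=\sum_{s-1-(k-1)\te\,\ge\, n_1\ge\dots\ge n_k\ge0}\mu(\bx)\,e_\la(\bx),\qquad x_i=\pi_{n_i+(k-i)\te}.
\]
Here $n_1<b+2\te$, so the number of terms is polynomial in $k$.

The recurrence is linear, so it can be run for $Zv_s$. The constant $Z$ is then fixed by $D_{N+1}=1$, or by $D_s\to1$ if $N=\infty$. The initial state $\Sigma_s$ is given by the definition of $m_s$ and by \eqref{e:lax1}, \eqref{e:lax2}.

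\subsection{} The initial values can also be reached by a recurrence in the number of particles.

\begin{prop}\label{p:raise}
Let $C_0$ be the leading coefficient of $C$, and let $c\le k\te<s\le N+1$. Then
\[
L_s^{k+1}(f)=C_0^{-1}\,h^{E_0}_{k\te-c}\;L^k_s(Y^{E_0}_Hf),\qquad f\in\La .
\]
\end{prop}

\begin{proof}
Take $r=E_0p^{E_0}_{k\te-c}$ in \eqref{e:residue}. Then $\deg Cr=(k+1)\te-1$, so $\langle Cr/F_{k+1}\rangle=C_0$. The right side is evaluated by \eqref{e:expand}.
\end{proof}

For $k\notin\cK$, Theorem \ref{t:reduction} turns this into an $R\times R$ matrix which carries the vector $Zv_s$ for $k$ particles to the one for $k+1$ particles. If $c=0$ and $\cK$ is empty, then $L_s^k(1)$ is an entry of a product of $k$ such matrices. For $\te=1$ this is the classical formula $L_s^k(1)=h_0h_1\cdots h_{k-1}$.

\section{Applications: some weights of the Askey scheme}\label{s:appl}

\subsection{} Theorem \ref{t:main} applies to all fourteen families listed in \cite[\S7.2]{BB}. We record the cases in which it is sharpest.

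\begin{cor}\label{c:classical}
For the following weights, the recurrence \eqref{e:main} has size $\te$ and holds for every $k$.
\[
\begin{array}{l|l|l}
& w(x) & \om(x),\ \text{up to a constant}\\ \hline
\text{Charlier} & a^x/x! & a^x/x!\\[2pt]
\text{Meixner},\ \alpha>\te-1,\ a<1 & (\alpha)_x\,a^x/x! & (\alpha-\te+1)_x\,a^x/x!\\[2pt]
\text{Krawtchouk} & \binom Nx a^x & \binom{N+\te-1}x a^x
\end{array}
\]
Here $a>0$ and $(\alpha)_x=\alpha(\alpha+1)\cdots(\alpha+x-1)$. The same is true for the $q$-Charlier and little $q$-Laguerre weights.
\end{cor}

\begin{proof}
In the table $P=z$, and $Q$ equals $a$, $a(z+\alpha-1)$, and $a(N+1-z)$ respectively. For the two $q$-weights $\deg P=1$ and $\deg Q=0$. In each case $B$ has constant sign on $\fX$, so $c=0$ and $g=1$. Theorem \ref{t:main}(c) shows that $\cK$ is empty.
\end{proof}

\begin{rem}
By \cite[\S\S9--10]{BB}, for these $\om$ the recurrence \eqref{e:BB} is generically equivalent to a discrete Painlev\'e equation. It is dPIV in the Charlier case, dPV in the Meixner and Krawtchouk cases, and a degeneration of $q$-PVI for the two $q$-weights. The same equations thus govern the first particle for every even $\beta$.
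\end{rem}

\begin{rem}
For the Meixner weight with $0<\alpha\le\te-1$, the set $\cK$ is still empty and $R\le2\te-1$. The size is again $\te$, for all but boundedly many $k$, for the $q$-Krawtchouk and alternative $q$-Charlier weights. This also holds for the Hahn weight $\binom{\alpha+x}x\binom{\alpha'+N-x}{N-x}$ with $\alpha>\te-2$ and $\alpha'>-1$. There $P=z(z-\alpha'-N-1)$ and $Q=(z-N-1)(z+\alpha)$, so that $l=2$ but $g=1$.
\end{rem}

\subsection{} The same relations give differential equations in the parameters of the weight. We state this in the simplest case.

\begin{prop}
Let $w(x)=a^x/x!$ and $s\ge k\te$. Then $ZD_s$, as a function of $a$, is annihilated by a monic linear differential operator of order $\te$ in $a\,d/da$. Its coefficients are polynomials in $a,k,s$ and in the $\te+1$ highest coefficients of the polynomials $p_n^{E_0}$, $k\te\le n<(k+1)\te$.
\end{prop}

\begin{proof}
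We are in Case 1 of the proof of Theorem \ref{t:reduction}, with $l=1$, $H=\te-1$ and $P_l-Q_l=1$. The symbols of the loop equations span the ideal $(t_2,t_3,\dots)$. Modulo this ideal, the symbol of the relation $Y_\te^{E_0}1$ is $(-\te t_1)^\te/(\te!\,(\te-1)!)$. Subtracting loop equations from $Y_\te^{E_0}1$ and normalizing, we get a monic polynomial in $t_1$ of degree $\te$ which is killed by $L_s^k$. Its coefficients are of the stated kind. It remains to note that $L_s^k(t_1^r)=(a\,d/da)^rL_s^k(1)$ and $L_s^k(1)=ZD_s$.
\end{proof}

\end{document}
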